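\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fp}{f_\sharp}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{A short proof of the Magnus expansion in the interaction picture \\ and of its error estimates}
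\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Magnus expansion in the interaction picture, due to Beauchard, Le Borgne and Marbach, describes a perturbed flow as the flow of the drift followed by the flow of a series of Lie brackets. We give a short, self-contained proof of this expansion and of its error estimates.

First, we obtain the formal identity by differentiating a logarithm with respect to the amplitude of the perturbation.

Second, we show that bounds on the first terms of the Chen series pass to the Magnus expansion, whatever the norm used to measure the perturbation. This gives the error estimate of order $M$ for perturbations of class $\CC^M$, instead of $\CC^{M^2}$.

Third, for scalar-input systems, we obtain the estimate in terms of the primitive of the input from Taylor's formula in the amplitude. No analyticity, free Lie algebra or Campbell--Baker--Hausdorff formula is needed. The approximate representation of the state by Lie brackets follows.
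\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Consider a differential equation made of a drift and of a time-varying perturbation,
\begin{equation} \label{eq:ode}
    \dot{x}(s) = f_0(x(s)) + \fp(s,x(s)), \qquad x(0) = p.
\end{equation}
In \cite{BLM}, Beauchard, Le Borgne and Marbach introduced an explicit vector field $\ZZ_M$, built from Lie brackets of order at most $M$ in the perturbation, such that
\begin{equation} \label{eq:intro}
    x(t) = e^{\ZZ_M} e^{t f_0} p + O(\varepsilon^{M+1}),
\end{equation}
where $\varepsilon$ is the size of $\fp$. When $\fp = u(s) f_1(x)$ for a scalar input $u$ with primitive $U$, they proved that one may take the much weaker quantity $\varepsilon = |U(t)| + \|U\|_{L^{M+1}(0,t)}$. Starting from an equilibrium, they deduced the representation formula
\begin{equation} \label{eq:intro2}
    x(t) = \ZZ_M(0) + O\left( \|U\|_{L^{M+1}(0,t)}^{M+1} + |x(t)|^{1+\frac1M} \right).
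\end{equation}
Recent work on small-time local controllability is built on such formulas \cite{BM1,BM2,Gherdaoui}, and refers to \cite{BLM} for their proof. This makes a short proof desirable.

\subsection{Short survey of earlier proofs}

\subsubsection{The logarithm of a flow}

The representation of a flow as the exponential of a Lie series goes back to Magnus \cite{Magnus} and Chen \cite{Chen}. Error estimates for vector fields appear in \cite{AG,Strichartz,Driver}. In \cite[Sections 2.3 and 2.4]{BLM}, the explicit series is obtained from a differential equation involving Bernoulli numbers and from Dynkin's theorem, and is then applied over an infinite alphabet.

Lemma~\ref{lem:log} below is this classical explicit formula. Our proof is a variation on the differential proofs of Dynkin's formula (see the discussion in \cite{Lakos}). It uses the known link between left-normed brackets and logarithmic derivatives (see \cite{MP}), together with the usual divided-difference formula for the derivative of a function of an operator.

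Lemma~\ref{lem:taylor} is the weighted Taylor expansion used for the log-ODE method in rough path theory \cite{Bailleul,BGLY}, where a similar economy of derivatives is achieved.

\subsubsection{Estimates involving the primitive of the input}

The proof of \cite[Section 7.3]{BLM} passes to an auxiliary system driven by $U$, and writes a second Magnus expansion for this system. It sums the resulting series in analytic norms and recombines it with $U(t) f_1$ through the Campbell--Baker--Hausdorff formula. The outcome is then identified with $\ZZ_M$, degree by degree, in the free Lie algebra. We are not aware of another proof. Analyticity is removed from the resulting obstructions to controllability by a separate argument in \cite{BM1}.

We keep the auxiliary system, which is Goh's transformation \cite{Goh}, and none of the subsequent steps. Estimates of the Chen--Fliess remainder in terms of $U$ are due to Stefani \cite{Stefani} (see also \cite[Section 7.2]{BLM}). The reading of this series as a Taylor series in the input is classical, and is used in \cite[Section 6.1]{BLM}.

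\subsection{Main goals and organization of this note}

The article \cite{BLM} contains many independent results. We take as its main theorem its new expansion, together with the estimates \eqref{eq:intro} and \eqref{eq:intro2}. We prove these statements for the same $\ZZ_M$, with the same remainders, under weaker assumptions.

\begin{itemize}
    \item In Section~\ref{sec:formal}, we prove the \textbf{formal expansion} of \cite[Section 2.4]{BLM} (Theorem~\ref{thm:formal}).
    \item In Section~\ref{sec:tools}, we prove a \textbf{transfer principle} from the Chen series to its logarithm (Proposition~\ref{prop:transfer}). Its hypothesis does not involve the size of the perturbation, only that of the terms of the Chen series. This is why one argument serves for both choices of $\varepsilon$.
    \item In Section~\ref{sec:error}, we deduce the \textbf{error estimate} of \cite[Sections 4.4 and 6.3]{BLM} (Theorem~\ref{thm:error}).
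    \item In Section~\ref{sec:scalar}, we prove the \textbf{scalar-input estimate} of \cite[Section 7.3]{BLM} (Theorem~\ref{thm:scalar}). The idea is that the state is a smooth function of the amplitude of the input, with uniform bounds once the input is normalized in the weak norm.
    \item In Section~\ref{sec:state}, we obtain the \textbf{representation formulas} of \cite[Proposition 161]{BLM} (Theorem~\ref{thm:state}).
\end{itemize}

We use only calculus and the basic theory of ordinary differential equations (well-posedness, differentiable dependence on parameters, Gr\"onwall's lemma). We do not revisit the other parts of \cite{BLM}, such as Sussmann's product, the convergence questions, or the decomposition of $\ZZ_M$ on a basis.

\section{Formal expansions}
\label{sec:formal}

\subsection{The Chen series and its logarithm}

Let $\mathcal{A}$ be a unital associative algebra over $\R$ or $\C$, with bracket $[a,b] := ab-ba$. Let $a$ be an integrable function on $(0,t)$ with values in a finite-dimensional subspace of $\mathcal{A}$, so that all the integrals of this section are taken in finite-dimensional spaces. We write $\Delta^r(t) := \{ 0 < \tau_1 < \dotsb < \tau_r < t \}$. The indices $m, r_1, \dotsc, r_m$ always range over positive integers.

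\begin{definition} \label{def:SZ}
For $r \geq 1$, the \emph{Chen terms} and the \emph{Magnus terms} of $a$ at time $t$ are
\begin{align}
    S_r & := \int_{\Delta^r(t)} a(\tau_1) \dotsm a(\tau_r) \dd\tau, \\
    \label{eq:Zr}
    Z_r & := \frac1r \sum_{r_1+\dotsb+r_m = r} \frac{(-1)^{m-1}}{m}
    \int_{\Delta^{r_1}(t) \times \dotsb \times \Delta^{r_m}(t)} [\dotsb[a(\tau_1),a(\tau_2)],\dotsc,a(\tau_r)] \dd\tau.
\end{align}
As in \cite{BLM}, we set $\Log_M\{a\}(t) := \sum_{r=1}^M Z_r$ for $M \in \N \cup \{\infty\}$.
\end{definition}

\begin{lemma} \label{lem:log}
For every $r \geq 1$,
\begin{equation} \label{eq:logexp}
    Z_r = \sum_{r_1+\dotsb+r_m=r} \frac{(-1)^{m-1}}{m} S_{r_1} \dotsm S_{r_m}
    \qquad \text{and} \qquad
    S_r = \sum_{r_1+\dotsb+r_m=r} \frac{1}{m!} Z_{r_1} \dotsm Z_{r_m}.
\end{equation}
\end{lemma}

\begin{proof}
In $\mathcal{A}[[\lambda]]$, let $S := 1 + \sum \lambda^r S_r$ and $Z := \sum \lambda^r Z_r$. The two identities say that $Z = \log S$ and $S = \exp Z$. Neither $Z$ nor $\log S$ has a constant term, so it is enough to prove that $EZ = E \log S$, where $E$ is the derivation $\lambda \partial_\lambda$.

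\step{1: Summation of the brackets}
As a function of $t$, $S$ solves $\dot{S} = \lambda S a$ with $S(0) = 1$. Hence $W := S^{-1} ES$ and, for a fixed $b \in \mathcal{A}[[\lambda]]$, $c := S^{-1} b S$ solve
\begin{equation}
    \dot{W} = \lambda a + \lambda [W,a], \quad W(0) = 0,
    \qquad\qquad
    \dot{c} = \lambda [c,a], \quad c(0) = b.
\end{equation}
Let $\Theta b := S^{-1} b S - b$. Repeated integration gives
\begin{equation}
    W = \sum_{r \geq 1} \lambda^r \int_{\Delta^r(t)} [\dotsb[a(\tau_1),a(\tau_2)],\dotsc,a(\tau_r)] \dd\tau,
    \quad
    \Theta b = \sum_{r \geq 1} \lambda^r \int_{\Delta^r(t)} [\dotsb[b,a(\tau_1)],\dotsc,a(\tau_r)] \dd\tau.
\end{equation}
In \eqref{eq:Zr}, the first simplex therefore produces $W$, and each of the following ones applies $\Theta$. Thus
\begin{equation} \label{eq:EZ}
    EZ = \sum_{r \geq 1} r \lambda^r Z_r = \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} \Theta^{m-1} W.
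\end{equation}

\step{2: A commutative identity}
Let $L$ and $R$ be the operators of left and right multiplication by $S-1$. They commute and increase the order in $\lambda$, so they can be substituted in any identity between power series in two commuting variables. We have $W = (1+L)^{-1} ES$ and $\Theta = (1+L)^{-1}(R-L)$. Since $1 + \frac{R-L}{1+L} = \frac{1+R}{1+L}$, the following holds in $\mathbb{Q}[[L,R]]$:
\begin{equation}
    \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} \frac{(R-L)^{m-1}}{(1+L)^m}
    = \frac{\log(1+R) - \log(1+L)}{R-L}
    = \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} \sum_{j=0}^{m-1} L^j R^{m-1-j}.
\end{equation}
Apply both ends to $ES$. The left-hand side gives $EZ$ by \eqref{eq:EZ}. The right-hand side gives $E \log S$, because $\sum_j L^j R^{m-1-j} ES = E\left((S-1)^m\right)$ by Leibniz's rule.
\end{proof}

\subsection{The interaction picture}

Let $\widehat{\mathcal{A}}(X)$ be the algebra of formal power series, over $\R$ or $\C$, in non-commuting indeterminates $X_0, \dotsc, X_q$. Derivatives and integrals are taken coefficient by coefficient.

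\begin{theorem} \label{thm:formal}
Let $t > 0$, $a_1, \dotsc, a_q \in L^1(0,t)$ and $x^\star \in \widehat{\mathcal{A}}(X)$. The solution to $\dot{x} = x \left( X_0 + \sum_{i=1}^q a_i X_i \right)$ with $x(0) = x^\star$ satisfies
\begin{equation}
    x(t) = x^\star \exp(t X_0) \exp\left( \Log_\infty\{b_t\}(t) \right),
\end{equation}
where
\begin{equation}
    b_t(s) := e^{(s-t)X_0} \Big( \sum_{i=1}^q a_i(s) X_i \Big) e^{(t-s)X_0}
    = \sum_{i=1}^q \sum_{k \geq 0} \frac{(s-t)^k}{k!} a_i(s) \ad_{X_0}^k(X_i).
\end{equation}
\end{theorem}

\begin{proof}
The second expression of $b_t$ is the Taylor series of $\sigma \mapsto e^{\sigma X_0} X_i e^{-\sigma X_0}$. It suffices to prove the formula modulo the monomials of degree larger than $n$, for each $n$. The quotient algebra is finite-dimensional and, since $b_t$ has no constant term, its Chen and Magnus terms vanish there for $r > n$. The function $y(s) := x(s) e^{(t-s)X_0}$ solves $\dot{y} = y b_t$. Hence $x(t) = y(t) = x^\star e^{tX_0} (1 + \sum S_r)$, and $1 + \sum S_r = \exp \sum Z_r$ by \eqref{eq:logexp}.
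\end{proof}

\section{Technical tools for vector fields}
\label{sec:tools}

From now on, $M \geq 1$ is a fixed integer (see Remark~\ref{rk:cases} for $M = 0$). We identify a vector field $f$ on $\R^d$ with the operator $\sum f^j \partial_j$. We write $e^f$ for its flow at time one, and $\|f\|_{\CC^k} := \sum_j \sum_{|\alpha| \leq k} \frac{1}{\alpha!} \sup |\partial^\alpha f^j|$.

In this section, $B$ is a closed ball of center $\bar{p}$ and radius $\rho \in (0,1]$, and all constants depend only on $M$.

\subsection{Weighted differential operators}

For $1 \leq r \leq M$, let $\DD_r$ be the space of operators $P = \sum_{1 \leq |\alpha| \leq r} c_\alpha \partial^\alpha$ with coefficients in $\CC^{M+1-r}(B)$, with the norm $\|P\|_r := \sum \|c_\alpha\|_{\CC^{M+1-r}}$. For a vector field, this is simply the $\CC^{M+1-r}$ norm. In a product $PQ$ with $P \in \DD_r$, the coefficients of $Q$ are differentiated at most $r$ times. Hence Leibniz's rule gives
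\begin{equation} \label{eq:product}
    \|PQ\|_{r+r'} \leq C \|P\|_r \|Q\|_{r'} \qquad \text{for } r + r' \leq M.
\end{equation}

Let $g \in L^1((0,t);\CC^M(B;\R^d))$ and $r \leq M$. By \eqref{eq:product}, the formulas of Definition~\ref{def:SZ} with $a = g$ define $S_r, Z_r \in \DD_r$, which depend continuously on $g$. Moreover, $Z_r$ is a vector field, being an integral of Lie brackets. The identities \eqref{eq:logexp} hold when $g$ is a step function with smooth values, by Lemma~\ref{lem:log} in the algebra of differential operators. By density, they hold for every $g$.

\subsection{A weighted Taylor formula}

\begin{lemma} \label{lem:taylor}
Let $\varepsilon \in [0,1]$ and let $V_1, \dotsc, V_M$ be time-varying vector fields with $\|V_r\|_{L^1((0,t);\CC^{M+1-r}(B))} \leq \varepsilon^r$. Let $y : [0,t] \to B$ solve $\dot{y} = \sum_r V_r(s,y)$ with $y(0) = z$. Then, for every smooth $\varphi$,
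\begin{equation}
    \Big| \varphi(y(t)) - \varphi(z) - \sum_{r_1+\dotsb+r_m \leq M} \int_{\Delta^m(t)} \big( V_{r_1}(\tau_1) \dotsm V_{r_m}(\tau_m) \varphi \big)(z) \dd\tau \Big|
    \leq C \varepsilon^{M+1} [\varphi],
\end{equation}
where $[\varphi] := \max_{1 \leq |\alpha| \leq M+1} \sup_B |\partial^\alpha \varphi|$.
\end{lemma}

\begin{proof}
For $\psi \in \CC^1(B)$, one has $\psi(y(s)) = \psi(z) + \sum_r \int_0^s (V_r(\tau)\psi)(y(\tau)) \dd\tau$. Apply this to $\psi = \varphi$, and then again to each integrand $\psi = V_{r_1}(\tau_1) \dotsm V_{r_m}(\tau_m) \varphi$ whose weight $r_1 + \dotsb + r_m$ is at most $M$. Such a $\psi$ is of class $\CC^1$ by \eqref{eq:product}. The weight increases at each step, so the process stops. It produces the stated sum, plus finitely many terms
\begin{equation}
    \int_{\Delta^m(t)} \big( V_{r_1}(\tau_1) \dotsm V_{r_m}(\tau_m) \varphi \big)(y(\tau_1)) \dd\tau
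    \qquad \text{with} \quad r_2 + \dotsb + r_m \leq M < r_1 + \dotsb + r_m.
\end{equation}
We bound $V_{r_1}$ in $\CC^0$, and $V_{r_2} \dotsm V_{r_m} \varphi$ in $\CC^1$ using \eqref{eq:product}. Each term is then at most $C \varepsilon^{r_1+\dotsb+r_m} [\varphi] \leq C \varepsilon^{M+1} [\varphi]$.
\end{proof}

\subsection{From the Chen series to the Magnus expansion}

\begin{proposition} \label{prop:transfer}
There exist $c, C > 0$ with the following property. Let $g \in L^1((0,t);\CC^M(B;\R^d))$, $\bar{x} \in \R^d$ and $\varepsilon \leq c \rho$. Assume that the Chen terms of $g$ satisfy
\begin{equation} \label{eq:H}
    \|S_r\|_r \leq \varepsilon^r \quad (1 \leq r \leq M)
    \qquad \text{and} \qquad
    \Big| \bar{x} - \bar{p} - \sum_{r=1}^M (S_r \Id)(\bar{p}) \Big| \leq \varepsilon^{M+1}.
\end{equation}
Then $\ZZ_M := \Log_M\{g\}(t)$ satisfies
\begin{equation} \label{eq:conclusion}
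    \|\ZZ_M\|_{\CC^1(B)} \leq C \varepsilon
    \qquad \text{and} \qquad
    \left| \bar{x} - e^{\ZZ_M} \bar{p} \right| \leq C \varepsilon^{M+1}.
\end{equation}
\end{proposition}

\begin{proof}
By the first identity of \eqref{eq:logexp} and by \eqref{eq:product}, $\|Z_r\|_r \leq (C\varepsilon)^r$ for $r \leq M$. For $c$ small, this gives the first bound and shows that $e^{s \ZZ_M} \bar{p} \in B$ for $s \in [0,1]$. Apply Lemma~\ref{lem:taylor} on $(0,1)$ to the time-independent fields $V_r = Z_r$ and to $\varphi = \Id$. As $\Delta^m(1)$ has volume $1/m!$,
\begin{equation}
    \Big| e^{\ZZ_M} \bar{p} - \bar{p} - \sum_{r_1+\dotsb+r_m \leq M} \frac{1}{m!} (Z_{r_1} \dotsm Z_{r_m} \Id)(\bar{p}) \Big| \leq C \varepsilon^{M+1}.
\end{equation}
By the second identity of \eqref{eq:logexp}, this sum is the one which appears in \eqref{eq:H}.
\end{proof}

\section{Error estimate for a general perturbation}
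\label{sec:error}

\subsection{Setting}

Let $\Omega \subset \R^d$ be open. Vector fields of class $\CC^k$ on $\Omega$ are assumed to have a finite $\CC^k$ norm. Let $f_0 \in \CC^{M+1}(\Omega;\R^d)$. Let $K \subset \Omega$ be compact and $T > 0$ be such that the trajectories of $f_0$ issued from $K$ exist in $\Omega$ up to time $T$. For $p \in K$ and $t \in [0,T]$, we let
\begin{equation}
    \bar{p} := e^{t f_0} p \qquad \text{and} \qquad B := \{ z \in \R^d ; \enskip |z - \bar{p}| \leq \rho \}.
\end{equation}
By compactness, we can fix $\rho \in (0,1]$ and a compact set $K' \subset \Omega$, both independent of $(t,p)$, such that $e^{(s-t)f_0}$ maps $B$ into $K'$ for all $s \in [0,t]$.

\begin{definition} \label{def:ZM}
For $\fp \in L^1((0,t);\CC^M(\Omega;\R^d))$, $s \in (0,t)$ and $z \in B$, we set
\begin{equation}
    g_t(s,z) := \big( D e^{(s-t)f_0}(z) \big)^{-1} \fp\big( s, e^{(s-t)f_0} z \big)
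    \qquad \text{and} \qquad
    \ZZ_M := \Log_M\{g_t\}(t).
\end{equation}
\end{definition}

These are the objects of \cite[Section 4.4]{BLM}. Since the flow of $f_0$ is of class $\CC^{M+1}$,
\begin{equation} \label{eq:g<f}
    \|g_t\|_{L^1((0,t);\CC^M(B))} \leq C \|\fp\|_{L^1((0,t);\CC^M(\Omega))},
\end{equation}
where $C$ depends on $M$, $d$, $T$ and $\|f_0\|_{\CC^{M+1}}$. Moreover, by the chain rule, if $y : [0,t] \to B$ solves
\begin{equation} \label{eq:y}
    \dot{y}(s) = g_t(s,y(s)), \qquad y(0) = z,
\end{equation}
then $x(s) := e^{(s-t)f_0} y(s)$ solves \eqref{eq:ode} with initial data $e^{-tf_0} z$, and $x(t) = y(t)$.

\subsection{Error bound}

\begin{theorem} \label{thm:error}
There exist $c_M, C_M > 0$, depending only on $M$, such that, if $\varepsilon := \|g_t\|_{L^1((0,t);\CC^M(B))} \leq c_M \rho$, then the solution to \eqref{eq:ode} exists up to time $t$, $\|\ZZ_M\|_{\CC^1(B)} \leq C_M \varepsilon$ and
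\begin{equation}
    \left| x(t) - e^{\ZZ_M} e^{t f_0} p \right| \leq C_M \|g_t\|_{L^1((0,t);\CC^M(B))}^{M+1}.
\end{equation}
\end{theorem}

\begin{proof}
For $c_M < 1$, the solution to \eqref{eq:y} with $z = \bar{p}$ stays in $B$, and it ends at $x(t)$. We check \eqref{eq:H} for $\bar{x} = x(t)$, with $C\varepsilon$ in place of $\varepsilon$. The first part follows from \eqref{eq:product}. The second part is Lemma~\ref{lem:taylor} with $V_1 = g_t$ and $V_r = 0$ for $r \geq 2$. Proposition~\ref{prop:transfer} concludes.
\end{proof}

\begin{remark}
To recover the statement of \cite[Section 4.4]{BLM}, take for $\Omega$ and $K$ the balls of radii $5\delta$ and~$\delta$, where $T \|f_0\|_{\CC^0} < \delta$, let $\rho = \min\{1,\delta\}$ and use \eqref{eq:g<f}. That statement assumes $f_0 \in \CC^{M^2+1}$, $\fp \in L^1(\CC^{M^2})$ and $t$ small. For $\fp = \sum u_i(s) f_i(x)$, the error is $O(\|u\|_{L^1(0,t)}^{M+1})$, as in \cite[Section 6.3]{BLM}. For $f_0 = 0$, one obtains the estimate for the usual Magnus expansion.
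\end{remark}

\section{Refined error estimate for a scalar input}
\label{sec:scalar}

We keep the setting of Section~\ref{sec:error}, with $\fp(s,x) = u(s) f_1(x)$, where $f_1 \in \CC^{M+2}(\Omega;\R^d)$ and $u \in L^1((0,t);\R)$. We define
\begin{equation} \label{eq:eps}
    U(s) := \int_0^s u
    \qquad \text{and} \qquad
    \varepsilon := |U(t)| + \|U\|_{L^{M+1}(0,t)}.
\end{equation}
From now on, constants may depend on $M$, $T$, $K$, $f_0$ and $f_1$, but not on $p$, $t$ or $u$.

\begin{theorem} \label{thm:scalar}
There exist $\eta, C > 0$ such that, for all $p \in K$, $t \in [0,T]$ and $u \in L^1((0,t);\R)$ with $\|U\|_{L^\infty} \leq \eta$, the solution to \eqref{eq:ode} exists up to time $t$, $\|\ZZ_M\|_{\CC^1(B)} \leq C \varepsilon$ and
\begin{equation} \label{eq:scalar}
    \left| x(t) - e^{\ZZ_M} e^{t f_0} p \right| \leq C \left( |U(t)|^{M+1} + \int_0^t |U|^{M+1} \right).
\end{equation}
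\end{theorem}

In \cite[Section 7.3]{BLM}, this is proved for analytic vector fields and small $T$. If $\varepsilon = 0$, then $u = 0$ and there is nothing to prove, so we assume that $\varepsilon > 0$.

\subsection{Dependence on the amplitude of the input}

For $\mu \in [0,\varepsilon]$ and $z \in B$, let $\Psi(\mu,z)$ be the state at time $t$ of the system driven by the input $\mu u / \varepsilon$ and starting from $e^{-t f_0} z$. Thus $\Psi(0,z) = z$ and $\Psi(\varepsilon,\bar{p}) = x(t)$.

\begin{lemma} \label{lem:amplitude}
There exist $\eta, C > 0$ such that, if $\|U\|_{L^\infty} \leq \eta$, then $\Psi$ is well-defined and $\|\Psi\|_{\CC^{M+1}([0,\varepsilon] \times B)} \leq C$.
\end{lemma}

\begin{proof}
Let $v := U / \varepsilon$. Then $|v(t)| \leq 1$, $\int_0^t |v|^{M+1} \leq 1$ and $|\mu v| \leq |U| \leq \eta$.

\step{1: Auxiliary system}
Let $K'' \subset \Omega$ be a compact neighborhood of $K'$. For $\eta$ small, $w \in K''$ and $|\tau| \leq \eta$, the maps $(w,\tau) \mapsto e^{\tau f_1} w$ and
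\begin{equation}
    F(w,\tau) := \big( D e^{\tau f_1}(w) \big)^{-1} f_0\big( e^{\tau f_1} w \big)
\end{equation}
are well-defined and of class $\CC^{M+1}$. Let $w$ solve
\begin{equation}
    \dot{w}(s) = F(w(s), \mu v(s)), \qquad w(0) = e^{-t f_0} z.
\end{equation}
Since $F(\cdot,0) = f_0$, Gr\"onwall's lemma gives
\begin{equation} \label{eq:w}
    \big| w(s) - e^{(s-t)f_0} z \big| \leq C \|U\|_{L^1(0,t)} \leq C T \eta,
\end{equation}
so $w$ stays in $K''$ up to time $t$ if $\eta$ is small. By the chain rule, $s \mapsto e^{\mu v(s) f_1} w(s)$ is the trajectory driven by $\mu u / \varepsilon$. Hence
\begin{equation} \label{eq:goh}
    \Psi(\mu,z) = e^{\mu v(t) f_1} w(t).
\end{equation}

\step{2: Bounds on the derivatives}
The derivatives of order at most $M+1$ of $(w,\mu) \mapsto F(w,\mu v(s))$ are bounded by $h(s) := C (1 + |v(s)|^{M+1})$, and $\int_0^t h \leq C(T+1)$. Let $\xi$ be a partial derivative of $w$ with respect to $(\mu,z)$, of order $1 \leq k \leq M+1$. Its initial value is bounded. If the derivatives of lower order are bounded, its variational equation gives $|\dot{\xi}| \leq C h (1 + |\xi|)$. By Gr\"onwall's lemma and induction on $k$, $w(t)$ is therefore bounded in $\CC^{M+1}([0,\varepsilon] \times B)$. Since $|v(t)| \leq 1$, so is \eqref{eq:goh}.
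\end{proof}

\subsection{Proof of the refined estimate}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $S_r$ be the Chen terms of $g_t$.

\step{1: The Chen terms are Taylor coefficients}
Fix $u$, a smooth function $\varphi$ and a point $z$ in the interior of $B$. For small $\mu$, the solution to \eqref{eq:y} with $g_t$ replaced by $\mu g_t / \varepsilon$ stays in $B$, and it ends at $\Psi(\mu,z)$. By Lemma~\ref{lem:taylor},
\begin{equation}
    \varphi(\Psi(\mu,z)) = \varphi(z) + \sum_{r=1}^M \left( \frac{\mu}{\varepsilon} \right)^r (S_r \varphi)(z) + O(\mu^{M+1})
    \qquad \text{as } \mu \to 0.
\end{equation}
This remainder is not uniform in $u$, but we only use it to identify Taylor coefficients:
\begin{equation} \label{eq:identify}
    (S_r \varphi)(z) = \frac{\varepsilon^r}{r!} \, \partial_\mu^r \big[ \varphi(\Psi(\mu,z)) \big]_{\rvert \mu = 0}
    \qquad (1 \leq r \leq M).
\end{equation}

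\step{2: Verification of \eqref{eq:H}}
By \eqref{eq:identify} and the chain rule, and because $\Psi(0,z) = z$, the coefficients of $\varepsilon^{-r} S_r$ are universal polynomials in the components of $\partial_\mu^j \Psi(0,\cdot)$ for $1 \leq j \leq r$. By Lemma~\ref{lem:amplitude}, they are bounded in $\CC^{M+1-r}(B)$. Hence $\|S_r\|_r \leq C \varepsilon^r$.

Next, we write Taylor's formula for $\mu \mapsto \Psi(\mu,\bar{p})$ between $0$ and $\varepsilon$, and use \eqref{eq:identify} with $\varphi = \Id$:
\begin{equation}
    \Big| x(t) - \bar{p} - \sum_{r=1}^M (S_r \Id)(\bar{p}) \Big|
    \leq \frac{\varepsilon^{M+1}}{(M+1)!} \sup |\partial_\mu^{M+1} \Psi| \leq C \varepsilon^{M+1}.
\end{equation}
So \eqref{eq:H} holds for $\bar{x} = x(t)$, with $C \varepsilon$ in place of $\varepsilon$. Since $\varepsilon \leq C \eta$, Proposition~\ref{prop:transfer} applies for $\eta$ small enough and gives both conclusions.
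\end{proof}

\section{Direct representations of the state}
\label{sec:state}

In this section, $f_0(0) = 0$ and $K = \{0\}$. Thus $p = \bar{p} = 0$, and $T$ is arbitrary.

\begin{theorem} \label{thm:state}
There exist $\eta, C > 0$ such that the following holds for every $t \in [0,T]$.
\begin{enumerate}
    \item In the setting of Section~\ref{sec:error}, if $\varepsilon := \|\fp\|_{L^1((0,t);\CC^M)} \leq \eta$, then
    \begin{equation} \label{eq:state1}
        |x(t) - \ZZ_M(0)| \leq C \left( \varepsilon^{M+1} + \varepsilon |x(t)| \right)
        \leq 2C \left( \varepsilon^{M+1} + |x(t)|^{1+\frac1M} \right).
    \end{equation}
    \item In the setting of Section~\ref{sec:scalar}, if $\|U\|_{L^\infty} \leq \eta$, then
    \begin{equation}
        |x(t) - \ZZ_M(0)| \leq C \left( \|U\|_{L^{M+1}(0,t)}^{M+1} + |x(t)|^{1+\frac1M} \right).
    \end{equation}
\end{enumerate}
\end{theorem}

This contains the three items of \cite[Proposition 161]{BLM}. The first one is \eqref{eq:state1} with $f_0 = 0$ and $\fp = \sum u_i f_i$ for bounded inputs, so that $\varepsilon = O(t)$. The second one is \eqref{eq:state1} with $\varepsilon = O(\|u\|_{L^1(0,t)})$. The third one is our second statement.

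\begin{proof}
In the second case, let $\varepsilon$ be given by \eqref{eq:eps}. In both cases, \eqref{eq:conclusion} holds with $\bar{x} = x(t)$, by Theorem~\ref{thm:error} and \eqref{eq:g<f}, or by Theorem~\ref{thm:scalar}.

\step{1: Removal of the flow}
By Gr\"onwall's lemma, $|e^{s\ZZ_M} 0| \leq C |\ZZ_M(0)|$ for $s \in [0,1]$. Integrating $\ZZ_M$ along this curve gives $|e^{\ZZ_M} 0 - \ZZ_M(0)| \leq C \varepsilon |\ZZ_M(0)|$. Hence
\begin{equation}
    |x(t) - \ZZ_M(0)| \leq C \varepsilon^{M+1} + C \varepsilon |x(t)| + C \varepsilon |x(t) - \ZZ_M(0)|.
\end{equation}
For $\eta$ small, the last term is absorbed by the left-hand side. Together with Young's inequality, this proves \eqref{eq:state1} in both cases.

\step{2: Removal of $U(t)$ in the second case}
If $f_1(0) = 0$, then $x(t) = 0$. Moreover, $g_t(s,\cdot)$ and all its brackets vanish at $0$, so $\ZZ_M(0) = 0$ and we are done. Otherwise, $|\tau| \leq C |e^{\tau f_1} 0|$ for small $\tau$. By \eqref{eq:goh} and \eqref{eq:w} with $(\mu,z) = (\varepsilon,0)$,
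\begin{equation}
    |U(t)| \leq C \big| e^{U(t) f_1} 0 \big| \leq C \left( |x(t)| + |w(t)| \right) \leq C \left( |x(t)| + \|U\|_{L^1(0,t)} \right).
\end{equation}
Thus $\varepsilon^{M+1} \leq C ( |x(t)|^{M+1} + \|U\|_{L^{M+1}(0,t)}^{M+1} )$. We insert this in \eqref{eq:state1}, and use that $x(t)$ is bounded and $M + 1 \geq 1 + \frac1M$.
\end{proof}

\begin{remark} \label{rk:cases}
The statements of \cite{BLM} also allow the following two situations.
\begin{itemize}
    \item \emph{Order zero.} For $M = 0$, one has $\ZZ_0 = 0$. The estimate of Theorem~\ref{thm:error} is then the integral of \eqref{eq:y}, and \eqref{eq:scalar} follows directly from \eqref{eq:w} and \eqref{eq:goh}.
    \item \emph{Complex systems.} Section~\ref{sec:error} applies to $\C^d = \R^{2d}$. For a complex-valued input and holomorphic $f_0, f_1$, the proofs of Sections~\ref{sec:scalar} and~\ref{sec:state} are unchanged, $e^{\tau f_1}$ being the flow in complex time. Analyticity has to be understood in this sense for complex inputs. Indeed, for $f_0 = 0$, $f_1(x) = (1, \overline{x_1})$, $p = 0$ and $u(s) = n e^{i n^2 s}$, one has $\|U\|_{L^\infty} \to 0$ while $x_2(t) \to it$, which contradicts \eqref{eq:scalar} for $M = 1$.
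\end{itemize}
\end{remark}

\end{document}
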